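\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dC}{\widehat{\mathcal{C}}}
\newcommand{\uq}{\underline{q}}
\newcommand{\ut}{\underline{\tau}}
\newcommand{\tg}{\overline{\underline{\tau}}}
\newcommand{\vs}{\operatorname{var}[\bm{\sigma}]}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Pigouvian Leverage: A Projection Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A risk-averse planner taxes some oligopolists and subsidizes others, balancing the budget on average. Galeotti, Golub, Goyal, Talam\`as and Tamuz characterized the best small reform and tied its benefit to the variance of the eigenvalues of the matrix of demand spillovers. We give a short proof of their theorem that needs no auxiliary optimization problem and no maximum theorem. One comparison with the status quo bounds the optimal reform. The planner's first-order condition then splits the all-ones vector into two orthogonal parts, which give the policy, the shadow price and the gain in consumer surplus. The printed theorem needs some corrections, and we show why.
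\end{abstract}

\maketitle

\section{Introduction}

When firms have market power, a tax on one product moves the prices of many others. A planner who understands these spillovers can help consumers at no cost to the treasury, by raising money where prices respond little and spending it where they respond a lot.

\citet{GGGTT}, henceforth GGGTT, quantify this opportunity. They decompose a Bertrand market into \emph{eigenbundles}, the eigenvectors of the matrix of demand derivatives. Their planner implements taxes with noise and dislikes risk. Their main result, Theorem~1, says that a very cautious planner taxes the eigenbundles whose pass-through lies below an explicit threshold and subsidizes those above it. The resulting gain to consumers, which they call \emph{Pigouvian leverage}, is determined by the variance of the eigenvalues.

The original proof solves an auxiliary problem in which surplus and revenue are linearized. It then rescales the true problem, extends it to infinite risk aversion, and connects the two by Berge's maximum theorem. That last step requires continuity of the budget correspondence, which is asserted without proof. It also confines the rescaled policy to a compact set, so it considers only reforms whose size is of order $1/a$, where $a$ is the planner's risk aversion.

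Our first contribution is a proof that works on the true problem throughout. Expected gains are at most linear in the size of a reform, while risk is quadratic. An optimal reform is no worse than doing nothing, so it must have size $O(1/a)$. Given this bound, the first-order condition and the budget constraint read, in suitable units and up to errors of order $1/a$,
\[
\bm 1=\bm y+z\bm\mu,\qquad \bm y\perp\bm\mu .
\]
Here $\bm y$ is the policy, $z$ is the shadow price of funds, and $\bm\mu$ lists the reciprocals of the pass-throughs. All the formulas in the theorem are read off from this orthogonal decomposition, and they come with a rate of convergence.

Our second contribution concerns the statement. Apart from a misprint and a normalization, the original calculation uses conditions that the printed theorem omits. The most important is that the implementation shocks be independent across \emph{eigenbundles}. The text of GGGTT makes them independent across \emph{products}, and under that reading the theorem is false. We prove the theorem in the model that their calculation treats, and the same argument gives the correct formulas for the other model.

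\subsection{Related literature}

The model, the eigenbundle basis and the limiting formulas are due to GGGTT, who build on the spectral analysis of interventions in \citet{GGG}. Their proof also contains the first-order condition for the linearized problem and the trace computation that we use. We know of no other proof of the theorem. The successor paper \citep{robust} subsumes the working paper but turns to a different question, that of intervening when demand is observed with error.

The geometry is classical. Optimal directions of tax reform are studied by \citet{diewert} and are described as projected gradients by \citet{tirole}. The linearized problem is a mean--variance problem with zero net investment, as in \citet{korkie} and \citet{partovi}. Bounding an optimizer by comparing it with a fixed feasible point is a standard device in the analysis of penalty methods. What we add is that this bound makes the passage through an auxiliary problem unnecessary. None of these works is needed for our proofs.

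\section{Oligopoly and pass-through}

We keep the notation of GGGTT. Vectors and matrices are bold, $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ are the Euclidean inner product and norm, and a hat denotes a change from the status quo.

\subsection{The market}

Each of $N$ firms sells one good. Firm $i$ has marginal cost $c_i$ and pays a per-unit tax $\tau_i$, and the firms set prices simultaneously. At prices $\bm p'$, a consumer with quasilinear utility demands $\bm q(\bm p')$ and obtains the surplus
\[
\mathcal C(\bm p')=\max_{\bm q'}\;\mathcal V(\bm q')-\ip{\bm q'}{\bm p'} .
\]
Let $\bm p$ and $\bm q$ be the equilibrium prices and quantities without taxes.

\begin{assumption}\label{ass}
On a convex neighborhood of $\bm p$, demand is $\bm q(\bm p')=\bm q+\bm D(\bm p'-\bm p)$, with $D_{ii}<0$. For each tax profile considered, including all sufficiently small ones, the equilibrium is unique and interior and lies in this neighborhood.
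\end{assumption}

This is the local linearity assumption of GGGTT, together with the continuity of equilibrium that they use when differentiating it. The function $\mathcal C$ is convex, and its gradient is $-\bm q(\cdot)$ by the envelope theorem. Hence $\bm D$ is symmetric and negative semidefinite. We choose the units of the goods so that $D_{ii}=-1$.

\subsection{Eigenbundles}

Let $\bm u^1,\dots,\bm u^N$ be orthonormal eigenvectors of $\bm D$, the \emph{eigenbundles}, with eigenvalues $\sigma_\ell\le0$. Underlining denotes coordinates in this basis, and signs are chosen so that $\uq_\ell\ge0$. The \emph{pass-through} of eigenbundle $\ell$ is $\lambda_\ell=1/(1-\sigma_\ell)$. Since $\bm D$ has trace $-N$, the eigenvalues have mean $-1$ and variance
\[
\vs=\frac1N\sum_\ell\sigma_\ell^2-1=\frac1N\sum_{i\ne j}D_{ij}^2 .
\]
The following is an exact version of Proposition~1 of GGGTT.

\begin{prop}\label{prop:pass}
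A tax profile $\bm\tau$ changes consumer surplus and raises revenue by the amounts
\[
\dC=-\sum_\ell\Big(\lambda_\ell\uq_\ell\ut_\ell+\tfrac12\sigma_\ell\lambda_\ell^2\ut_\ell^2\Big),
\qquad
R=\sum_\ell\Big(\uq_\ell\ut_\ell+\sigma_\ell\lambda_\ell\ut_\ell^2\Big).
\]
\end{prop}

\begin{proof}
The firms' first-order conditions are $\bm q(\bm p')=\bm p'-\bm c-\bm\tau$. Subtracting those of the status quo gives $\bm D\widehat{\bm p}=\widehat{\bm p}-\bm\tau$. Since $\nabla\mathcal C=-\bm q(\cdot)$ is affine,
\begin{equation}\label{eq:exact}
\widehat{\bm p}=(\bm I-\bm D)^{-1}\bm\tau,\qquad
\dC=-\ip{\bm q}{\widehat{\bm p}}-\tfrac12\ip{\widehat{\bm p}}{\bm D\widehat{\bm p}},\qquad
R=\ip{\bm\tau}{\bm q+\bm D\widehat{\bm p}}.
\end{equation}
Writing these in the eigenbundle basis gives the claim.
\end{proof}

\section{Optimal small reforms}\label{sec:small}

The planner picks a target $\overline{\bm\tau}$. The tax realized on eigenbundle $\ell$ is
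\[
\ut_\ell=\tg_\ell\,\eta_\ell ,
\]
where the shocks $\eta_\ell$ are independent and bounded, with mean $1$ and variance $\nu^2>0$. A target is \emph{admissible} if Assumption~\ref{ass} covers all of its realizations. Given a set $\mathcal T$ of admissible targets, the planner solves
\begin{equation}\label{eq:T}
\max_{\overline{\bm\tau}\in\mathcal T}\;\;\mathcal W=\E[\dC]-\frac a2\Var[\dC]
\qquad\text{subject to}\qquad \E[R]=0. \tag{T$(a)$}
\end{equation}
The \emph{shadow price} at an optimum is the number $z_a$ for which $\nabla\mathcal W+z_a\nabla\E[R]=\bm0$.

In this section $\mathcal T$ is a sufficiently small closed ball around zero, whose radius does not depend on $a$. Section~\ref{sec:beyond} takes up arbitrary $\mathcal T$.

\begin{thm}[GGGTT, Theorem 1, corrected]\label{thm}
Suppose that $\uq_\ell>0$ for every $\ell$, and let
\[
z=\Big[2+\tfrac12\vs\Big]^{-1}.
\]
An optimal policy exists. As $a\to\infty$, every optimal policy satisfies
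\begin{align}
z_a&=z+O(1/a),\label{eq:z}\\
a\nu^2\,\uq_\ell\,\tg_\ell&=(z-\lambda_\ell)(1-\sigma_\ell)^2+O(1/a),\label{eq:tax}\\
a\nu^2\,\E[\dC]&=N\frac{\vs}{4+\vs}+O(1/a).\label{eq:gain}
\end{align}
In particular, for large $a$ it taxes the eigenbundles with $\lambda_\ell<z$ and subsidizes those with $\lambda_\ell>z$.
\end{thm}

The proof is in Appendix~\ref{app:main}. We illustrate the result and then compare it with the printed statement.

\begin{example}\label{ex:two}
Take two substitutes with $D_{12}=1/2$ and $\bm q=(2,7)$, and let $\nu=1$. Both eigenbundle quantities are positive. The eigenvalues are $-1/2$ and $-3/2$, the pass-throughs are $2/3$ and $2/5$, and $z=8/17$. To leading order, the planner raises $15/(34a)$ from the second eigenbundle and spends it on the first. Consumers gain $2/(17a)$ in expectation.
\end{example}

Theorem~\ref{thm} has all the conclusions that the proof in GGGTT sets out to establish. It departs from their printed statement in the following ways.

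\begin{itemize}
\item \textbf{A misprint.} They print $(1+\sigma_\ell)^2$ in \eqref{eq:tax}, although their first-order condition gives $(1-\sigma_\ell)^2$. In Example~\ref{ex:two} the printed revenues sum to $-8/255$, which violates budget balance.

\item \textbf{The meaning of the limits.} Their formulas are those for $\nu=1$. As in their proof, $z$ is the limit of the shadow price and \eqref{eq:gain} concerns expected surplus.

\item \textbf{Positive quantities.} Their proof divides by $\uq_\ell$. If $\uq_\ell=0$, the left side of \eqref{eq:tax} vanishes, so the formula fails unless $\lambda_\ell$ happens to equal $z$.

\item \textbf{The shocks.} Their expression for the variance of surplus, $\sum_\ell\lambda_\ell^2\uq_\ell^2\tg_\ell^2$, is the one that results from shocks to eigenbundles. With shocks to products, as in their text, the theorem fails (Section~\ref{sec:product}).

\item \textbf{The choice set.} Their proof restricts targets to a ball that shrinks at rate $1/a$, whereas ours is fixed. With identically distributed shocks the ball can be dropped, but in general it cannot (Section~\ref{sec:large}).
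\end{itemize}

The proof also explains why a variance appears. Let $\bm\mu=(1-\sigma_\ell)_\ell$. The limit in \eqref{eq:gain} is the squared distance from $\bm 1$ to the line spanned by $\bm\mu$. This distance measures how far the pass-throughs are from being equal, and it is zero exactly when the goods are independent.

\section{Large targets and shocks to products}\label{sec:beyond}

The proofs for this section are in Appendix~\ref{app:more}.

\subsection{Large targets}\label{sec:large}

When the shocks have a common distribution, risk aversion alone keeps the reform small.

\begin{prop}\label{prop:large}
If the $\eta_\ell$ are identically distributed, Theorem~\ref{thm} holds, for large $a$, with $\mathcal T$ any set of admissible targets that contains a neighborhood of zero. The set may be unbounded.
\end{prop}

Some such condition is needed, even when demand is linear everywhere. Example~\ref{ex:riskless} in Appendix~\ref{app:more} has differently distributed shocks and a large budget-balanced reform that benefits consumers at no risk.

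\subsection{Shocks to products}\label{sec:product}

Now suppose instead that $\tau_i=\overline\tau_i\eta_i$ for each product $i$, and let $\mathcal T$ again be a small ball. Write $\bm\pi=(\bm I-\bm D)^{-1}\bm q$, so that $\pi_i$ is the marginal loss to consumers from taxing product $i$.

\begin{prop}\label{prop:product}
Suppose that no $\pi_i$ is zero. Let $\rho_i=q_i/\pi_i$ and $z'=\ip{\bm1}{\bm\rho}/\|\bm\rho\|^2$. Up to errors of order $1/a$, every optimal policy satisfies
\[
z_a=z',\qquad
a\nu^2q_i\overline\tau_i=\rho_i(z'\rho_i-1),\qquad
a\nu^2\,\E[\dC]=N-\frac{\ip{\bm1}{\bm\rho}^2}{\|\bm\rho\|^2}.
\]
\end{prop}

In the market of Example~\ref{ex:two}, $\bm\pi=(2,4)$ and $\bm\rho=(1,7/4)$. The shadow price tends to $44/65$ rather than $8/17$, and $a\E[\dC]$ tends to $9/65$ rather than $2/17$. So the formulas of GGGTT fail for shocks to products. Enlarging $\mathcal T$ cannot restore them, since an optimum that tends to zero is eventually an optimum within the ball.

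\section{Conclusion}

A cautious planner's best reform is, to leading order, a projection onto the hyperplane of budget-balanced policies. Once the status quo has been used to bound the reform, this can be seen directly in the first-order condition. When the shocks hit eigenbundles, the length of the projection depends only on the number of goods and the variance of the eigenvalues. When they hit products, it depends on the quantities sold as well.

\appendix

\section{Proof of Theorem \ref{thm}}\label{app:main}

Describe a target by the variables $x_\ell=-\lambda_\ell\uq_\ell\tg_\ell$, an invertible linear change of coordinates. With $\mu_\ell=1-\sigma_\ell=1/\lambda_\ell$ and $b_\ell=-\sigma_\ell/\uq_\ell^2\ge0$, Proposition~\ref{prop:pass} reads
\begin{equation}\label{eq:x}
\dC=\sum_\ell\big(x_\ell\eta_\ell+\tfrac12b_\ell x_\ell^2\eta_\ell^2\big),\qquad
R=-\sum_\ell\mu_\ell\big(x_\ell\eta_\ell+b_\ell x_\ell^2\eta_\ell^2\big).
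\end{equation}
Taking moments gives three polynomials in $\bm x$ that do not involve $a$:
\begin{equation}\label{eq:poly}
\E[\dC]=\ip{\bm1}{\bm x}+\cdots,\qquad
\Var[\dC]=\nu^2\|\bm x\|^2+\cdots,\qquad
\E[R]=-\ip{\bm\mu}{\bm x}+\cdots,
\end{equation}
where the dots stand for terms of higher degree. The ball $\mathcal T$ is ``sufficiently small'' if $\Var[\dC]\ge\frac12\nu^2\|\bm x\|^2$ on it. Choose $K$ so that $\E[\dC]\le K\|\bm x\|$ on $\mathcal T$.

\medskip\noindent\textbf{Step 1: the bound.}
The feasible set is compact and contains $\bm0$. So an optimum $\bm x$ exists, and it satisfies
\[
0\le\mathcal W\le K\|\bm x\|-\tfrac14a\nu^2\|\bm x\|^2 .
\]
Thus $\bm y=a\nu^2\bm x$ has norm at most $4K$, and $\bm x=O(1/a)$.

\medskip\noindent\textbf{Step 2: the projection.}
For large $a$ the optimum is therefore interior to $\mathcal T$. By \eqref{eq:poly}, the gradients in $\bm x$ at the optimum are
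\[
\nabla\mathcal W=\bm1-\bm y+O(1/a),\qquad \nabla\E[R]=-\bm\mu+O(1/a).
\]
The first is bounded and the second is bounded away from zero. So the Lagrange multiplier $z_a$ exists, is unique, and is bounded in $a$. The first-order condition and the constraint $a\nu^2\E[R]=0$ now say
\[
\bm1=\bm y+z_a\bm\mu+O(1/a),\qquad \ip{\bm\mu}{\bm y}=O(1/a).
\]
Taking the inner product of the first equation with $\bm\mu$ gives
\begin{equation}\label{eq:proj}
z_a=\frac{\ip{\bm1}{\bm\mu}}{\|\bm\mu\|^2}+O(1/a),\qquad
\bm y=\bm1-\frac{\ip{\bm1}{\bm\mu}}{\|\bm\mu\|^2}\,\bm\mu+O(1/a).
\end{equation}

\medskip\noindent\textbf{Step 3: the formulas.}
The $\mu_\ell$ have mean $2$ and variance $\vs$, so $\ip{\bm1}{\bm\mu}=2N$ and $\|\bm\mu\|^2=N(4+\vs)$. The ratio in \eqref{eq:proj} is therefore $z$, which proves \eqref{eq:z}. Up to errors of order $1/a$,
\[
a\nu^2\uq_\ell\tg_\ell=-\mu_\ell y_\ell=(z-\lambda_\ell)\mu_\ell^2,\qquad
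a\nu^2\E[\dC]=\ip{\bm1}{\bm y}=N(1-2z)=N\frac{\vs}{4+\vs}.
\]
These are \eqref{eq:tax} and \eqref{eq:gain}. The signs of the taxes follow from \eqref{eq:tax}, since $\uq_\ell>0$. \qed

\section{Proofs for Section \ref{sec:beyond}}\label{app:more}

\begin{proof}[Proof of Proposition \ref{prop:large}]
We show that every budget-balanced target with $\mathcal W\ge0$ has $\bm x=O(1/a)$. For large $a$, the problem on $\mathcal T$ then has the same solutions as the problem on a small ball.

Let $s$ be the standard deviation of $\dC$, and put
\[
w_\ell=b_\ell x_\ell^2\ge0,\qquad m=\E[\eta_\ell^2],\qquad \kappa=\frac{\Cov(\eta_\ell^2,\eta_\ell)}{2\nu^2}.
\]
The implied constants below depend on neither $\bm x$ nor $a$. By \eqref{eq:x}, $\Cov(\dC,\eta_\ell)=\nu^2(x_\ell+\kappa w_\ell)$, so the Cauchy--Schwarz inequality gives $x_\ell=-\kappa w_\ell+O(s)$. Substituting this into the expectations of \eqref{eq:x},
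\[
0=\E[R]=(\kappa-m)\sum_\ell\mu_\ell w_\ell+O(s),\qquad
0\le\E[\dC]=\Big(\frac m2-\kappa\Big)\sum_\ell w_\ell+O(s).
\]
Every $w_\ell$ is therefore $O(s)$, by the first relation if $\kappa\ne m$ and by the second if $\kappa=m$. Hence $\bm x$ and $\E[\dC]$ are $O(s)$ as well. Finally, $\frac a2s^2\le\E[\dC]=O(s)$ gives $s=O(1/a)$.
\end{proof}

\begin{example}\label{ex:riskless}
Take three goods with linear demand, $D_{12}=0$ and $D_{13}=D_{23}=1/\sqrt8$. Then $\bm\mu=(\frac32,2,\frac52)$, and $\bm u^1=(\frac12,\frac12,\frac1{\sqrt2})$ has positive entries. Let $\eta_\ell$ have mean $1$ and be supported on the two roots of
\[
\eta^2=2\kappa_\ell(\eta-1)+2,\qquad (\kappa_1,\kappa_2,\kappa_3)=(1,-9,11).
\]
The roots lie on either side of $1$, so such shocks exist, and the equation shows that they have variance $1$.

Set $x_1=0$ and $x_\ell=-1/(\kappa_\ell b_\ell)$ for $\ell=2,3$. By \eqref{eq:x}, each of these two eigenbundles contributes the constant $(1-\kappa_\ell)w_\ell$ to $\dC$ and $\mu_\ell(\kappa_\ell-2)w_\ell$ to $\E[R]$, where $w_\ell=b_\ell x_\ell^2=\uq_\ell^2/(\kappa_\ell^2|\sigma_\ell|)$. Choose $\uq_2$ and $\uq_3$ so that $w_2=45$ and $w_3=44$. Take $\uq_1$ and the costs large, so that quantities, markups and prices stay positive. Then $\E[R]=-990+990=0$, and $\dC=450-440=10$ with certainty. If $\mathcal T$ contains this target, the planner can secure $\mathcal W=10$ for every $a$, and \eqref{eq:gain} fails.
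\end{example}

\begin{proof}[Proof of Proposition \ref{prop:product}]
By \eqref{eq:exact}, $\dC=-\ip{\bm\pi}{\bm\tau}$ and $R=\ip{\bm q}{\bm\tau}$ up to quadratic forms in $\bm\tau$. In the variables $x_i=-\pi_i\overline\tau_i$, the expansions \eqref{eq:poly} therefore hold with $\bm\rho$ in place of $\bm\mu$. Steps 1 and 2 use only these expansions and the fact that this vector is nonzero, so \eqref{eq:proj} holds with $\bm\rho$ in place of $\bm\mu$. The claims follow from $a\nu^2q_i\overline\tau_i=-\rho_iy_i$ and $a\nu^2\E[\dC]=\ip{\bm1}{\bm y}+O(1/a)$.
\end{proof}

\end{document}
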